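\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\title[Relaxation for the isothermal Euler alignment system]{Unconditional relaxation at the optimal rate for the isothermal Euler alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\begin{document}
\allowdisplaybreaks

\keywords{Euler alignment system, global existence, weak solutions, large-time behavior, short-range communication.}

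\begin{abstract}
We study the isothermal Euler equations with nonlocal velocity alignment on the torus $\T^d$. Small smooth perturbations of a uniform flock are shown to exist globally for every nonzero, nonnegative, integrable communication weight. If the weight is bounded, and bounded below in an arbitrarily small neighborhood of the origin, we prove that every finite energy weak solution converges exponentially fast to a uniform flock. No smallness and no pointwise bound on the density or the velocity are assumed, and vacuum is allowed. The rate is explicit and independent of the solution. For $d\ge2$ we show by examples that this rate is optimal, that the decay can be delayed for a time proportional to the initial energy, and that the positivity near the origin cannot be dropped. For $d=1$, every nonzero integrable weight gives exponential decay without such a delay.
\end{abstract}

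\maketitle

\section{Introduction}
This paper concerns the global existence and the large-time behavior of solutions to the isothermal Euler alignment system on $\T^d=\R^d/\Z^d$, $d\ge1$:
\begin{equation}\label{main}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\T^d,\quad t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho=F:=\rho(x)\int\psi(x-y)(u(y)-u(x))\rho(y)\,dy.
\end{aligned}
\end{equation}
The density $\rho$ has unit mass and $u$ is the velocity. Our standing assumption on the communication weight is
\begin{equation}\label{ass}
\psi\in L^1(\T^d),\qquad \psi(x)=\psi(-x)\ge0,\qquad \kappa:=\int\psi\,dx>0.
\end{equation}

The system \eqref{main} is a macroscopic version of the Cucker--Smale model. It was derived from a kinetic equation by Karper, Mellet and Trivisa \cite{KMT}. Choi \cite{Choi} proved the global existence of small $H^s$ solutions when $\psi\in W^{s+1,\infty}$ and $\psi\ge\psi_m>0$ on the whole torus. For these weights he also proved exponential decay of global classical solutions, provided that $(\rho,u)$ is bounded uniformly in time and the total momentum is small. Small solutions were later constructed in the presence of an additional linear damping \cite{TCGW}, and for strongly singular weights \cite{BMTX,BTX,CTT,CJ}. Flocking for pressures subject to a different, entropic closure is studied in \cite{Tad}. For weak solutions, the closest result known to us is that of Amadori, Christoforou and Cipollone \cite{ACC}. They prove exponential decay of entropy solutions for $d=1$, general pressure laws, and integrable weights with $\psi\ge\psi_m>0$. They assume that $\rho$ stays between two positive constants, and their rate depends on these constants. For the kinetic Fokker--Planck alignment equation, where diffusion is available, relaxation under local communication is studied in \cite{Shv1,Shv2}.

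Our aim is to remove the a priori bounds and the all-to-all communication from the theory of \eqref{main}, in every dimension, and to find the exact rate of relaxation. There are two obstacles. The Bogovskii multiplier used in \cite{Choi} to produce a dissipation for the density needs pointwise bounds on the solution. Moreover, if $\psi$ has short range, the alignment does not control the kinetic energy, because regions of low density may separate groups with different velocities.

We handle the first obstacle with the time derivative of the squared Wasserstein distance to the uniform density. This crossing term, and the estimate of its derivative, go back to Carrillo, Choi and Tse \cite{CCT} for Euler equations with linear damping. We justify the estimate for weak solutions by a mollification, which produces a stress of favorable sign. For the second obstacle we use a two-point virial identity with a potential supported inside the range of communication. Its convective part is bounded by the alignment dissipation, and its pressure part is coercive because the pressure is linear. Hence the low-density regions must fill up. Two-point functionals of this kind appear in \cite{Bony,PV}, and Dietert and Shvydkoy \cite{DS} used a related corrector for pressureless alignment on the circle. Our examples use the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS}, which was applied to Euler systems with nonlocal forces in \cite{CFGS}.

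We fix some notation. Integrals without a domain are taken over $\T^d$ or $\T^d\times\T^d$. We write $\|\cdot\|_p$ for the $L^p(\T^d)$-norm, $\hat f_k=\int fe^{-2\pi ik\cdot x}dx$, and
\[
m=\rho u,\qquad [u]=u(x)-u(y),\qquad d\mu=\rho(x)\rho(y)\,dxdy,\qquad \Pi(z)=z\ln z-z+1.
\]
The constants $c,C>0$ depend on $d$, $\psi$ and the parameters that have been fixed, but never on the solution.

\subsection{Finite energy weak solutions}
The alignment dissipation is
\[
D(t):=\frac12\iint\psi(x-y)|[u]|^2\,d\mu.
\]
\begin{definition}\label{def}
A pair $(\rho,u)$ of measurable functions on $\T^d\times(0,\infty)$ is a finite energy weak solution if the following hold.
\begin{enumerate}
\item[(a)] $\rho(\cdot,t)$ is a probability density, $\rho|u|^2$ and $\Pi(\rho)$ belong to $L^\infty(0,\infty;L^1)$, and $D$ and $\iint\psi(x-y)\,d\mu$ belong to $L^1(0,T)$ for all $T>0$.
\item[(b)] The equations \eqref{main} hold in the sense of distributions.
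\item[(c)] $\frac{d}{dt}\int\big(\frac12\rho|u|^2+\Pi(\rho)\big)dx+D\le0$ in $\mathcal D'(0,\infty)$.
\end{enumerate}
\end{definition}
Condition (a) makes $F$ locally integrable, and its last requirement is automatic for bounded $\psi$. Global classical solutions, and the global entropy solutions considered in \cite{ACC}, belong to this class. Since $\psi$ is even, the momentum $m_c:=\int\rho u\,dx$ is constant. We measure the distance to the uniform flock $(1,m_c)$ by
\[
E:=K+H,\qquad K:=\frac12\int\rho|u-m_c|^2\,dx,\qquad H:=\int\Pi(\rho)\,dx.
\]
By (c), $E'+D\le0$. We identify $E$ with its nonincreasing, right-continuous representative on $[0,\infty)$, and set $E_0:=E(0)$.

\subsection{Main results}
Our first result extends \cite[Theorem 1.1]{Choi} to all weights satisfying \eqref{ass}.
\begin{theorem}\label{thm:ext}
Assume \eqref{ass} and let $s>d/2+1$. There are $\e_1,c,C>0$ with the following property. If $\rho_0$ is a probability density and $\e:=\|\ln\rho_0\|_{H^s}+\|u_0-m_c\|_{H^s}\le\e_1$, then \eqref{main} has a unique solution with data $(\rho_0,u_0)$ and $(\ln\rho,u)\in\mathcal C([0,\infty);H^s)$. Moreover,
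\[
\|\ln\rho(t)\|_{H^s}+\|u(t)-m_c\|_{H^s}\le C\e e^{-ct},\qquad t\ge0.
\]
\end{theorem}
The condition $\kappa>0$ is necessary, since for $\psi=0$ arbitrarily small plane waves form shocks \cite{Lax}.

To state the main theorem, we define, for $k\in\Z^d\setminus\{0\}$,
\[
\lambda_k:=\kappa-\hat\psi_k,\qquad \omega_k:=\lambda_k-\sqrt{(\lambda_k^2-16\pi^2|k|^2)_+},\qquad
\omega_*:=\min\Big\{\frac{2\kappa}3,\ \inf_{k\ne0}\omega_k\Big\}.
\]
The number $\omega_k$ is the decay rate of the energy of the $k$-th mode of the linearized system. We have $\lambda_k=\int\psi(1-\cos2\pi k\cdot x)\,dx>0$, and $\lambda_k,\omega_k\to\kappa$ as $|k|\to\infty$. Thus $\inf_{k\neq0}\lambda_k>0$ and $\omega_*>0$.

\begin{theorem}\label{thm:large}
Assume \eqref{ass}, and let $(\rho,u)$ be any finite energy weak solution.
\begin{enumerate}
\item[(i)] Let $\psi\in L^\infty$. If $d\ge2$, suppose also that $\psi\ge\psi_0>0$ on some ball $\{|x|\le r\}$, $r>0$. Then for every $\omega\in(0,\omega_*)$ there is $C=C(d,\psi,\omega)$ such that
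\[
E(t)\le CE_0\,e^{CE_0}\,e^{-\omega t},\qquad t\ge0.
\]
\item[(ii)] Suppose that $d=1$, or that $\psi\in L^\infty$ and $\psi\ge\psi_m>0$ on $\T^d$. Then there are $c,C>0$, depending only on $d$ and $\psi$, such that
\[
E(t)\le CE_0\,e^{-ct},\qquad t\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $\rho$ is bounded, $E$ is comparable to $\int\rho|u-m_c|^2dx+\int(\rho-1)^2dx$. So part (ii) contains the upper bound in \cite[Theorem 1.2]{Choi} and the isothermal case of \cite{ACC}. The proofs apply without change to solutions defined on a finite time interval.
\end{remark}

One would like to have the bound in (ii) for all weights, with the rate of the linearized system. The next theorem shows that this fails for $d\ge2$, and that part (i) is sharp in three respects.

\begin{theorem}\label{thm:opt}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] Let $\psi$ be as in Theorem \ref{thm:large}(i). For every $\omega>\omega_*$ there is a finite energy weak solution with $e^{\omega t}E(t)\to\infty$.
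\item[(ii)] If in addition $\psi(x)=0$ for $1/8<|x_1|\le1/2$, then there are $c>0$ and finite energy weak solutions with arbitrarily large $E_0$ such that $E(t)\ge E_0/2$ for $0\le t\le cE_0$.
\item[(iii)] There are a smooth weight satisfying \eqref{ass} and a finite energy weak solution with $\inf_tE(t)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\psi\equiv1$, all $\omega_k$ equal $1$, whereas $\omega_*=2/3$. The slower decay is caused by thin, almost empty layers which are kept open by oscillations of the velocity. When $\omega_*<2\kappa/3$, the example in (i) is a classical solution. The other examples satisfy the energy inequality in the integrated form (c). We do not know whether they have counterparts among classical solutions, or solutions of a local energy inequality. We also leave open the endpoint $\omega=\omega_*$ and, for $d\geq2$, the case of unbounded weights in Theorem \ref{thm:large}.
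\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:pre} collects elementary estimates and facts on optimal transport. Theorems \ref{thm:ext}, \ref{thm:large} and \ref{thm:opt} are proved in Sections \ref{sec:ext}, \ref{sec:large} and \ref{sec:opt}, respectively.

\section{Preliminaries}\label{sec:pre}
The system is invariant under $(\rho,u)\mapsto(\rho,u-m_c)(x+m_ct,t)$. We therefore assume $m_c=0$ from now on.

\subsection{Energy estimates}
The inequalities of Cauchy--Schwarz and Csisz\'ar--Kullback--Pinsker, and the bound $\Pi(z)\le(z-1)^2$, give
\begin{equation}\label{elem}
\|m\|_1^2\le2K,\qquad\|\rho-1\|_1^2\le2H,\qquad H\le\|\rho-1\|_2^2,\qquad \|F\|_1^2\le2D\iint\psi(x-y)\,d\mu.
\end{equation}
Since $m_c=0$, we have $\frac12\iint|[u]|^2d\mu=2K$. If $\psi$ is bounded, then also
\begin{equation}\label{elem2}
\int\frac{|F|^2}{\rho}\,dx\le2\|\psi\|_\infty D,\qquad D=\int\rho|u|^2\,\psi*\rho\,dx-\int m\cdot\psi*m\,dx\le2\|\psi\|_\infty K.
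\end{equation}

Differential inequalities in time are understood in $\mathcal D'(0,\infty)$. We will often use the following form of Gronwall's lemma. If $E/2\le L\le3E/2$ a.e.\ and $L'\le-cL$ on $(t_0,\infty)$, then $e^{ct}L$ agrees a.e.\ with a nonincreasing function there. Hence $E(t)\le3E(t_0)e^{-c(t-t_0)}$ for all $t\ge t_0$.

\subsection{Wasserstein distance}
Let $W_2$ be the quadratic Wasserstein distance on $\T^d$. We use two known facts.

First, if a smooth curve of positive probability densities solves $\pa_s\sigma+\nabla\cdot(\sigma v)=0$, then its $W_2$-length is at most $\int(\int\sigma|v|^2dx)^{1/2}ds$ \cite{BB}.

Second, let $\sigma$ be a smooth positive probability density. By \cite{CE} there is a convex $\varphi\in\mathcal C^2(\R^d)$ such that $x-\nabla\varphi$ is periodic, $\nabla\varphi$ pushes $\sigma$ forward to the Lebesgue measure on $\T^d$, and
\begin{equation}\label{brenier}
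\det\nabla^2\varphi=\sigma,\qquad W_2^2(\sigma,1)=\int|x-\nabla\varphi|^2\sigma\,dx.
\end{equation}

We set
\[
W:=W_2(\rho,1),\qquad Z_N:=\sum_{0<|k|_\infty\le N}\big(|\hat\rho_k|^2+|\hat m_k|^2\big).
\]
The next lemma is Talagrand's inequality, together with a refinement at high frequencies.
\begin{lemma}\label{lem:tal}
We have $W^2\le CH$. Moreover, for every $\delta>0$ there is $N$ such that $W^2\le\delta H+Z_N$.
\end{lemma}
\begin{proof}
Let $\rho_s=e^{s\Delta}\rho$. This curve has velocity $-\nabla\ln\rho_s$, and $\int_0^\tau\int\rho_s|\nabla\ln\rho_s|^2dxds\le H$. Thus $W_2(\rho,\rho_\tau)\le\sqrt{\tau H}$. As in \cite{Pey}, the segment $(1-s)\rho_\tau+s$ is bounded below by $s$ and has flux $\nabla\Delta^{-1}(\rho_\tau-1)$, so $W_2(\rho_\tau,1)\le2\|\nabla\Delta^{-1}(\rho_\tau-1)\|_2$. Therefore
\[
W^2\le2\tau H+\sum_{k\ne0}e^{-8\pi^2\tau|k|^2}|\hat\rho_k|^2.
\]
By \eqref{elem}, $|\hat\rho_k|^2\le2H$ for $k\neq0$. Take $\tau=1$ for the first claim. For the second, take $\tau=\delta/4$ and then $N$ large.
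\end{proof}

\section{Global existence of strong solutions}\label{sec:ext}
\subsection{Local existence}
As in \cite{Choi}, we use the unknown $U=(h,u)$ with $h=\ln\rho$. It solves
\begin{equation}\label{hu}
\pa_th+u\cdot\nabla h+\nabla\cdot u=0,\qquad \pa_tu+u\cdot\nabla u+\nabla h=-\mathcal Lu+\mathcal N,
\end{equation}
where
\[
\mathcal Lu:=\kappa u-\psi*u,\qquad\mathcal N:=\psi*((e^h-1)u)-u\,\psi*(e^h-1).
\]
Convolution with $\psi$ has norm $\kappa$ on every Sobolev space, and $H^s$ is an algebra. Hence $-\mathcal Lu+\mathcal N$ is Lipschitz on bounded subsets of $H^s$, for both the $H^s$-norm and the $L^2$-norm. The standard iteration for symmetric hyperbolic systems \cite{Kato,Majda} thus gives a unique solution in $\mathcal C([0,T];H^s)\cap\mathcal C^1([0,T];H^{s-1})$, with $T>0$ depending only on a bound for $\|U_0\|_{H^s}$.

\subsection{A priori estimates}
Let $\langle\cdot,\cdot\rangle_s$ be the scalar product of $H^s$, with weights $(1+4\pi^2|k|^2)^s$.
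\begin{lemma}\label{lem:hs}
There is $\theta\in(0,1/2]$ such that $Y:=\|U\|_{H^s}^2+\theta\langle u,\nabla h\rangle_{s-1}$ satisfies $Y'+cY\le CY^{3/2}$ as long as $\|U\|_{H^s}\le1$.
\end{lemma}
\begin{proof}
Let $\bar h,\bar u$ be the averages of $h,u$. The conservation laws $\int e^hdx=1$ and $\int e^hu\,dx=0$ give $|\bar h|+|\bar u|\le C\|U\|_{H^s}^2$. Also $\|\mathcal N\|_{H^s}\le C\|U\|_{H^s}^2$. The operator $\mathcal L$ has symbol $\lambda_k\in[\underline\lambda,2\kappa]$ for $k\ne0$, where $\underline\lambda>0$, and it annihilates constants. By the usual commutator estimate $|\langle u\cdot\nabla U,U\rangle_s|\le C\|U\|_{H^s}^3$ \cite{KP}, justified with Friedrichs mollifiers, we get
\[
\frac{d}{dt}\|U\|_{H^s}^2+2\underline\lambda\|u-\bar u\|_{H^s}^2\le C\|U\|_{H^s}^3.
\]
Since $H^{s-1}$ is also an algebra, \eqref{hu} yields
\begin{align*}
\frac d{dt}\langle u,\nabla h\rangle_{s-1}&\le-\|\nabla h\|_{H^{s-1}}^2+\|\nabla\cdot u\|_{H^{s-1}}^2-\langle\mathcal Lu,\nabla h\rangle_{s-1}+C\|U\|_{H^s}^3\\
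&\le-\frac12\|\nabla h\|_{H^{s-1}}^2+C\|u-\bar u\|_{H^s}^2+C\|U\|_{H^s}^3.
\end{align*}
For small $\theta$ we obtain $Y'+c\|U-(\bar h,\bar u)\|_{H^s}^2\le C\|U\|_{H^s}^3$ and $\frac12\|U\|_{H^s}^2\le Y\le\frac32\|U\|_{H^s}^2$. The bound on the averages finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}
If $\e_1$ is small, Lemma \ref{lem:hs} and a continuity argument give $Y(t)\le Y(0)e^{-ct/2}$ throughout the interval of existence. The $H^s$-norm stays bounded, so the solution is global and decays as claimed. \qed

\section{Large-time behavior}\label{sec:large}
In this section $(\rho,u)$ is a finite energy weak solution.

\subsection{Two crossing terms}
\begin{lemma}\label{lem:pair}
Let $\Phi\in W^{2,\infty}(\T^d)$ be even and $J_\Phi:=\int m\cdot\nabla\Phi*\rho\,dx$. Then $|J_\Phi|\le\|\nabla\Phi\|_\infty E$, and
\begin{equation}\label{pair}
J_\Phi'=\frac12\iint[u]\cdot\nabla^2\Phi(x-y)[u]\,d\mu+\iint\Delta\Phi(x-y)\,d\mu+\int F\cdot\nabla\Phi*\rho\,dx.
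\end{equation}
\end{lemma}
\begin{proof}
The bound follows from $\nabla\Phi*\rho=\nabla\Phi*(\rho-1)$ and \eqref{elem}. By \eqref{main}, the Fourier coefficients of $\rho$ and $m$ are locally absolutely continuous in time. If $\Phi$ is a trigonometric polynomial, the product rule therefore gives
\[
J_\Phi'=\int(\rho u\otimes u+\rho I):\nabla^2\Phi*\rho\,dx+\int F\cdot\nabla\Phi*\rho\,dx-\iint m(x)\cdot\nabla^2\Phi(x-y)m(y)\,dxdy.
\]
Symmetrizing in $x$ and $y$, we obtain \eqref{pair}. In general we approximate $\Phi$ by its Fej\'er means, whose second derivatives converge boundedly and a.e., and use dominated convergence.
\end{proof}

\begin{lemma}\label{lem:W}
Let $\psi\in L^\infty$ and $G:=W^2/2$. Then $G$ agrees a.e.\ with a Lipschitz function, and
\begin{equation}\label{G}
|G'|\le\sqrt{2K}\,W,\qquad G''\le2K-H+\sqrt{2\|\psi\|_\infty D}\;W.
\end{equation}
\end{lemma}
\begin{proof}
{\bf Mollification.} Let $\zeta_\e\geq0$ be a standard mollifier in time, and write $f^\e:=\zeta_\e*_te^{\e\Delta}f$ for $t>\e$. Then $\rho^\e$ is smooth and positive. Put
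\[
v:=m^\e/\rho^\e,\qquad R:=(\rho u\otimes u)^\e-\rho^\e v\otimes v.
\]
By the Cauchy--Schwarz inequality, $R$ is positive semidefinite and $|F^\e|^2/\rho^\e\le(|F|^2/\rho)^\e$. Since the pressure is linear,
\begin{equation}\label{moll}
\pa_t\rho^\e+\nabla\cdot(\rho^\e v)=0,\qquad\rho^\e(\pa_tv+v\cdot\nabla v)=-\nabla\rho^\e-\nabla\cdot R+F^\e.
\end{equation}
Furthermore, $\int(\rho^\e|v|^2+\tr R)\,dx=2\zeta_\e*K$. Let $W_\e:=W_2(\rho^\e,1)$ and $G_\e:=W_\e^2/2$.

{\bf Comparison.} Fix $t$. Take $\varphi$ as in \eqref{brenier} for $\sigma=\rho^\e(t)$, and put $w:=x-\nabla\varphi$. Let $X_\tau$ be the flow of $v$ from time $t$ to time $t+\tau$, lifted to $\R^d$. The pair $(X_\tau,\nabla\varphi)$ defines a coupling of $\rho^\e(t+\tau)$ and $1$. Hence
\[
G_\e(t+\tau)\le g(\tau):=\frac12\int|X_\tau(x)-\nabla\varphi(x)|^2\rho^\e(x,t)\,dx,
\]
with equality at $\tau=0$. We have $|g'(0)|=|\int\rho^\e v\cdot w\,dx|\le\sqrt{2\zeta_\e*K}\,W_\e$. By \eqref{moll} and an integration by parts,
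\[
g''(0)=\int\Big(\rho^\e|v|^2+R:(I-\nabla^2\varphi)+\rho^\e(d-\Delta\varphi)+F^\e\cdot w\Big)dx.
\]
Here $R:\nabla^2\varphi\ge0$. Applying $z-1\geq\ln z$ to the eigenvalues of $\nabla^2\varphi$, we get $\Delta\varphi-d\ge\ln\det\nabla^2\varphi=\ln\rho^\e$. Together with \eqref{elem2}, this gives
\[
g''(0)\le b_\e(t):=2\zeta_\e*K-\int\Pi(\rho^\e)\,dx+\sqrt{2\|\psi\|_\infty\,\zeta_\e*D}\;W_\e.
\]
The functions $G_\e$ and $b_\e$ are continuous, and the upper second symmetric derivative of $G_\e$ is at most $b_\e$ at every point. So $G_\e$ minus a second primitive of $b_\e$ is concave. Hence $G_\e''\le b_\e$ in distributions, and $G_\e$ is locally Lipschitz. At each point of differentiability, $G_\e'(t)=g'(0)$.

{\bf The limit.} For a.e.\ $t$ we have $\rho^\e(t)\to\rho(t)$ in $L^1$. Thus $W_\e\to W$ boundedly and a.e., and $H\le\liminf\int\Pi(\rho^\e)\,dx$. Also $\zeta_\e*K\to K$ and $\zeta_\e*D\to D$ in $L^1_{loc}$. We test both inequalities in time and let $\e\to0$, using Fatou's lemma for the term with $\Pi$. This proves \eqref{G}.
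\end{proof}

Lemma \ref{lem:tal}, \eqref{G} and Young's inequality give, for bounded $\psi$,
\begin{equation}\label{G2}
|G'|\le CE,\qquad G''\le2K-\frac H2+CD=-\frac E2+\frac52K+CD.
\end{equation}

\subsection{Proof of Theorem \ref{thm:large}(ii)}
Suppose first that $\psi$ is bounded and $\psi\ge\psi_m$. Then $D\ge2\psi_mK$, so \eqref{G2} gives $G''\le-E/2+CD$. For small $\e>0$, the function $L=E+\e G'$ satisfies $E/2\le L\le3E/2$ and $L'\le-\e E/2$. The claim follows.

Now let $d=1$, with $\psi$ merely integrable. Put $\chi:=\min\{\psi,1\}/\|\min\{\psi,1\}\|_1$. This is a bounded, even probability density with $\chi\le C\psi$. We have $|\hat\chi_k|<1$ for $k\neq0$ and $\hat\chi_k\to0$. So there is $\theta\in(0,1/2]$ with $|\hat\chi_k|\le1-2\theta$ for all $k\ne0$. Let $f_n\geq0$ be the Fej\'er kernel, and define an even function $\Phi_n\in W^{2,\infty}(\T)$ by
\[
\Phi_n''=(1-\theta)f_n+\theta-\chi.
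\]
This is possible because the right side has mean zero. We have $\|\Phi_n'\|_\infty\le\|\Phi_n''\|_1\le2$. Thus $|J_{\Phi_n}|\le2E$, and \eqref{pair} and \eqref{elem} imply
\[
J_{\Phi_n}'\ge2\theta K-CD+\Big((1-\theta)\iint f_n(x-y)\,d\mu+\theta-\iint\chi(x-y)\,d\mu\Big)-2\|\rho-1\|_1\|F\|_1.
\]
As $n\to\infty$, the integral $\iint f_n(x-y)\,d\mu$ increases to $\|\rho\|_2^2$. The other terms on the right are locally integrable in time and independent of $n$. Integrating in time, we first see that $\rho\in L^2_{loc}(0,\infty;L^2)$. The bracket then converges to
\[
\sum_{k\ne0}(1-\theta-\hat\chi_k)|\hat\rho_k|^2\ge\theta\|\rho-1\|_2^2.
\]
Next, $\iint\psi(x-y)\,d\mu\le\kappa(1+\|\rho-1\|_2^2)$ and $\|\rho-1\|_1\le\min\{2,\|\rho-1\|_2\}$. So \eqref{elem} gives
\[
\|\rho-1\|_1^2\|F\|_1^2\le10\kappa D\|\rho-1\|_2^2.
\]
Let $J$ be a weak-$*$ limit point of $J_{\Phi_n}$ in $L^\infty(0,\infty)$. Then $|J|\le2E$, and by Young's inequality,
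\[
J'\ge2\theta K+\frac\theta2\|\rho-1\|_2^2-CD\ge\frac\theta2E-CD.
\]
We conclude as before, with $L=E-\e J$. \qed

\subsection{Short-range weights}
Assume that $\psi\in L^\infty$ and $\psi\ge\psi_0>0$ on $\{|x|\le r\}$, where $r<1/2$. Fix a smooth, even probability density $\chi$ supported in $\{|x|\le r/8\}$, and set
\[
\Phi:=\chi*\chi,\qquad J:=J_\Phi,\qquad\Gamma:=\|\nabla\chi*\rho\|_2^2.
\]
The quantity $\Gamma$ detects holes in the density at the scale of communication. We show that it is dissipated, and that it accounts for the failure of $D$ to control $K$.

\begin{lemma}\label{lem:hole}
We have $J'\le CD-\Gamma/2$ and $K\le C(D+E\Gamma)$.
\end{lemma}
\begin{proof}
Since $|\nabla^2\Phi|\le C\psi$, the first term in \eqref{pair} is at most $CD$. The second equals $-\Gamma$. The third is at most $\|F\|_1\|\chi\|_2\sqrt\Gamma\le C\sqrt{D\Gamma}$. This proves the first inequality.

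By Poincar\'e's inequality, $\|\Phi*\rho-1\|_\infty\le\|\chi\|_2\|\chi*\rho-1\|_2\le C\sqrt\Gamma$. If $\min\Phi*\rho<1/2$, then $\Gamma\ge c$, and so $K\le E\le CE\Gamma$.

Otherwise, put $v:=(\Phi*m)/(\Phi*\rho)$. Let $|z-z'|\le r/2$. Wherever $\Phi(z-x)\Phi(z'-y)\ne0$, we have $|x-y|\le r$. Jensen's inequality therefore gives
\begin{equation}\label{loc}
\int\Phi(z-x)|u(x)-v(z')|^2\rho(x)\,dx\le2\iint\Phi(z-x)\Phi(z'-y)|[u]|^2\,d\mu\le CD.
\end{equation}
A second use of Jensen's inequality yields $|v(z)-v(z')|^2\le CD$. Any point can be joined to $0$ by a bounded number of steps of length at most $r/2$, so $\sup_z|v(z)-v(0)|^2\le CD$. We now take $z'=z$ in \eqref{loc} and integrate in $z$ to find $\int\rho|u-v(0)|^2dx\le CD$. Since $m_c=0$, the left side is at least $2K$.
\end{proof}

\begin{proposition}\label{prop:rough}
Under the assumptions of Theorem \ref{thm:large}(i), there are $\alpha,C>0$ such that every finite energy weak solution satisfies
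\begin{equation}\label{rough}
E(t)\le1\quad\mbox{for }t\ge CE_0,\qquad\mbox{and}\qquad E(t)\le CE_0e^{-\alpha t}\quad\mbox{if }E_0\le1.
\end{equation}
\end{proposition}
\begin{proof}
For $d=1$ this follows from Theorem \ref{thm:large}(ii). Let $d\ge2$. By \eqref{G2} and Lemmas \ref{lem:pair} and \ref{lem:hole}, there is $C_1\ge1$ such that
\[
|J|+|G'|\le C_1E,\qquad J'\le C_1D-\frac\Gamma2,\qquad G''\le-\frac E2+C_1(D+E\Gamma).
\]
Fix $t_0\ge0$, put $M:=1+E(t_0)$, and define
\[
L:=E+\frac1{2(C_1+1)}\Big(J+\frac{G'}{2C_1M}\Big).
\]
Then $E/2\le L\le3E/2$. On $(t_0,\infty)$ we have $E\le M$, so the terms containing $\Gamma$ and those containing $D$ both have nonpositive sums in $L'$. This leaves $L'\le-cE/M$. Consequently,
\[
E(t)\le3E(t_0)\exp\Big(-\frac{c\,(t-t_0)}{1+E(t_0)}\Big),\qquad t\ge t_0.
\]
This gives the second claim. It also shows that $E(t_0)\le2^j$ implies $E(t_0+C2^j)\le2^{j-1}$ for $j\ge1$. Summing these times over $j$ proves the first claim.
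\end{proof}

\subsection{Proof of Theorem \ref{thm:large}(i)}
We improve the rate in \eqref{rough} by treating low and high frequencies separately.

\begin{lemma}\label{lem:boot}
Let $\psi\in L^\infty$ and $\alpha>0$. Suppose that $E(t)\le CE_0e^{-\alpha t}$ for all finite energy weak solutions with $E_0\le1$. Then the same holds, with a new constant, for every rate $\omega\in(0,\min\{\omega_*,2\alpha\})$.
\end{lemma}
\begin{proof}
{\bf Low frequencies.} We write
\[
F=\psi*m-\kappa m+(\rho-1)\,\psi*m-m\,\psi*(\rho-1).
\]
By \eqref{elem}, the last two terms, as well as $\rho u\otimes u$, are bounded in $L^1$ by $CE$. Thus, for $k\ne0$ and $\xi=2\pi k$,
\begin{equation}\label{modes}
\hat\rho_k'=-i\xi\cdot\hat m_k,\qquad\hat m_k'=-i\xi\hat\rho_k-\lambda_k\hat m_k+r_k,\qquad|r_k|\le C_kE.
\end{equation}
The eigenvalues of the linear part are the roots of
\begin{equation}\label{char}
z^2+\lambda_kz+|\xi|^2=0
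\end{equation}
and, if $d\geq2$, the number $-\lambda_k$. The largest of their real parts is $-\omega_k/2$. The initial values in \eqref{modes} are $O(\sqrt{E_0})$, and $E_0\le\sqrt{E_0}$. Since $\omega/2<\min\{\omega_k/2,\alpha\}$, Duhamel's formula gives
\begin{equation}\label{low}
Z_N(t)\le C_NE_0e^{-\omega t}\qquad\mbox{for every }N.
\end{equation}

{\bf High frequencies.} Fix a small $\delta>0$. Let $\psi_N$ be the Fej\'er mean of $\psi$ with frequencies $|k|_\infty\le N$, and put $g:=|\psi-\psi_N|$. Then $g$ is even and $\|g\|_\infty\le\|\psi\|_\infty$. Since $\hat m_0=0$,
\[
\int m\cdot\psi*m\,dx\le\kappa Z_N+\iint g(x-y)|u(x)||u(y)|\,d\mu\le\kappa Z_N+\int\rho|u|^2\,g*\rho\,dx.
\]
We also have $g*\rho\le\|g\|_1+\|\psi\|_\infty\sqrt{2E}$ and $\psi*\rho\ge\kappa-\|\psi\|_\infty\sqrt{2E}$. Choose $N$ so large that $\|g\|_1\le\delta/2$ and, by Lemma \ref{lem:tal}, $W^2\le\delta^2H+Z_N$. By hypothesis there is a time $t_\delta$, independent of the solution, after which $2\|\psi\|_\infty\sqrt{2E}\le\delta/2$. For $t\ge t_\delta$, \eqref{elem2} now gives
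\[
D\ge2(\kappa-\delta)K-\kappa Z_N.
\]
Moreover, $\sqrt K\,W\le\delta E+C_\delta Z_N$. By \eqref{G} and $D\le2\|\psi\|_\infty K$,
\[
|G'|\le C\delta E+C_\delta Z_N,\qquad G''\le2K-H+C\delta E+C_\delta Z_N,
\]
where $C$ does not depend on $\delta$.

Set $L:=E+\frac{2\kappa}3G'$. The coefficient is chosen so that $-2\kappa K+\frac{2\kappa}3(2K-H)=-\frac{2\kappa}3E$. For $t>t_\delta$ we obtain
\[
|L-E|\le C\delta E+C_\delta Z_N,\qquad L'\le-\Big(\frac{2\kappa}3-C\delta\Big)E+C_\delta Z_N.
\]
Since $\omega<2\kappa/3$, we can fix $\delta$ so small that $E\le2L+CZ_N$ and $L'\le-\omega'L+CZ_N$ for some $\omega'>\omega$. Gronwall's lemma and \eqref{low} give $E(t)\le CE_0e^{-\omega t}$ for $t\ge t_\delta$. For $t\le t_\delta$ we use $E\le E_0$.
\end{proof}

Let $\omega\in(0,\omega_*)$. Starting from Proposition \ref{prop:rough} and applying Lemma \ref{lem:boot} finitely many times, we get $E(t)\le CE_0e^{-\omega t}$ whenever $E_0\le1$. If $E_0>1$, we apply this bound to the solution restarted at the time $t_1=CE_0$ given by \eqref{rough}. Then $E(t)\le Ce^{-\omega(t-t_1)}$ for $t\ge t_1$, and $E(t)\le E_0$ for $t\le t_1$. This completes the proof of Theorem \ref{thm:large}. \qed

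\section{Optimality}\label{sec:opt}
In this section $d\ge2$ and $\psi\in L^\infty$. For a given density $\rho$, we put $\cA m:=\rho\,\psi*m-m\,\psi*\rho$. Then $F=\cA m$, and $\int\cA m\,dx=0$ for every $m$. For a vector field $g$ of mean zero, we define
\[
\cR g:=\nabla v+\nabla v^T-(\nabla\cdot v)I,\qquad v:=\Delta^{-1}g.
\]
This is a symmetric matrix field of mean zero with $\nabla\cdot\cR g=g$. By elliptic regularity, $\cR$ is compact from $L^p$ to $\mathcal C^0$ for $d<p<\infty$.

\subsection{From subsolutions to solutions}
Consider $\rho>0$, $m$, and a symmetric positive definite matrix field $R$, which satisfy $\int\rho\,dx=1$, $\int m\,dx=0$ and
\begin{equation}\label{sub}
\pa_t\rho+\nabla\cdot m=0,\qquad\pa_tm+\nabla\cdot\Big(\frac{m\otimes m}\rho+R\Big)+\nabla\rho=\cA m.
\end{equation}
We associate with them the quantities
\[
\Theta:=\frac{|m|^2}\rho+\tr R,\qquad\bar E:=\int\Big(\frac\Theta2+\Pi(\rho)\Big)dx,\qquad\bar D:=\int\big(\Theta\,\psi*\rho-m\cdot\psi*m\big)dx.
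\]
We call $(\rho,m,R)$ a \emph{strict subsolution} if $\rho$, $m$ and $\bar E$ are continuous for $t\geq0$, and there are times $0=t_0<t_1<\cdots\to\infty$ such that, on each $[t_j,t_{j+1}]$, the triple is smooth and $\bar E'+\bar D<0$.

The following lemma is a variant of the constructions in \cite{CFGS,DLS}. We include a proof because we need to control the dissipation.

\begin{lemma}\label{lem:ci}
For every strict subsolution there is a finite energy weak solution with the same density, $m_c=0$, and $E=\bar E$.
\end{lemma}
\begin{proof}
Fix $j$ and let $Q:=\T^d\times[t_j,t_{j+1}]$.

{\bf One step.} Given $\e>0$, we construct a smooth pair $(\tilde m,\tilde R)$ on $Q$ which solves \eqref{sub} with the same $\rho$, agrees with $(m,R)$ near $t_j$ and $t_{j+1}$, and satisfies $\tilde R>0$ and $\int\tilde m\,dx=0$. It will have the same $\bar E$, change $\bar D$ by at most $\e$, and obey
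\begin{equation}\label{gain}
\int_Q\tr\tilde R\le\Big(1-\frac1{4d}\Big)\int_Q\tr R,\qquad\int_Q\frac{|\tilde m-m|^2}\rho\le\int_Q\tr R.
\end{equation}

Let $u=m/\rho$, and let $R\ge r_0I$ on $Q$, with $r_0>0$. Divide $Q$ into boxes $Q_i$ of diameter at most $\delta$. Let $u_i$ and $R_i$ be the values of $u$ and $R$ at the center of $Q_i$. Let $\nu_i$ be the largest eigenvalue of $R_i$, with unit eigenvector $\xi_i$, and let $n_i$ be a unit vector orthogonal to $\xi_i$. Choose smooth functions $0\le\phi_i\le1$, supported in the interior of $Q_i$, with $\int_Q\phi_i^2\ge\frac34|Q_i|$. Put $a_i:=\phi_i\sqrt{\nu_i\rho}$ and $\theta_i:=n_i\cdot(x-u_it)$. For large $N$, define
\[
w_i:=\frac1N\big(\xi_i\,(n_i\cdot\nabla)-n_i\,(\xi_i\cdot\nabla)\big)(a_i\sin N\theta_i)=a_i\xi_i\cos N\theta_i+\frac{b_i}N\sin N\theta_i,
\]
where $b_i$ is smooth and independent of $N$. The fields $w_i$ are divergence free, have mean zero, and have disjoint supports. Set
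\[
w:=\sum_iw_i,\qquad B:=\frac12\sum_i\phi_i^2\nu_i\,\xi_i\otimes\xi_i,\qquad S:=\sum_i\big(w_i\otimes(u-u_i)+(u-u_i)\otimes w_i\big).
\]
The pair $(m+w,R-B-S)$ solves the momentum equation in \eqref{sub} up to the error
\[
g:=\sum_i(\pa_t+u_i\cdot\nabla)w_i+\nabla\cdot\Big(\frac{w\otimes w}\rho-B\Big)-\cA w,
\]
which has mean zero.

Call a family of fields \emph{negligible} if, as $N\to\infty$ with $\delta$ fixed, it is bounded on $Q$ and each of its spatial Fourier coefficients tends to zero uniformly in $t$. The fields $w$, $S$ and $\cA w$ are negligible. So is
\[
\frac{w\otimes w}\rho-B=\frac12\sum_i\phi_i^2\nu_i\cos(2N\theta_i)\,\xi_i\otimes\xi_i+O(1/N),
\]
where the remainder has a bounded gradient. Since $(\pa_t+u_i\cdot\nabla)\theta_i=0$ and $\xi_i\cdot\nabla\theta_i=0$, the field $g$ is bounded, and hence negligible as well. By compactness, $\cR g\to0$ uniformly on $Q$. We define
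\[
\tilde m:=m+w,\qquad\tilde R:=R-B-S-\cR g+\gamma(t)I,
\]
where $\gamma(t)$ is chosen to keep $\int\Theta\,dx$ unchanged. This pair solves \eqref{sub}. The change in $\Theta$ is
\[
2u\cdot w+\tr\Big(\frac{w\otimes w}\rho-B-S-\cR g\Big)+d\,\gamma(t).
\]
All terms except the last are negligible. Thus $\gamma\to0$ uniformly, and the change in $\bar D$ tends to zero uniformly.

It remains to choose $\delta$ and $N$. We have $R-B\ge(r_0/2-C\delta)I$, and $|S|\le C\delta$ for large $N$, where $C$ depends on $(\rho,m,R)$ but not on $\delta$ or $N$. From $\tr R_i/d\le\nu_i\le\tr R_i$ we get, for small $\delta$,
\[
\frac1{3d}\int_Q\tr R\le\int_Q\tr B\le\frac23\int_Q\tr R.
\]
Taking first $\delta$ small and then $N$ large, we obtain $\tilde R>0$ and \eqref{gain}.

{\bf Iteration.} We repeat this step, with tolerances $\e$ whose sum is less than the minimum of $-\bar E'-\bar D$ on $[t_j,t_{j+1}]$. By \eqref{gain}, the iterates satisfy $R_n\to0$ in $L^1(Q)$ and $m_n\to m_\infty$ in $L^2(Q)$. We do this for every $j$. Each $m_n$ is continuous across the times $t_j$, so \eqref{sub} holds in distributions for $t>0$. In the limit, $(\rho,m_\infty/\rho)$ solves \eqref{main}. Along a subsequence, $\Theta_n(t)\to|m_\infty(t)|^2/\rho(t)$ in $L^1$ and $m_n(t)\to m_\infty(t)$ in $L^2$ for a.e.\ $t$. By \eqref{elem2}, it follows that $E=\bar E$ and $D\le-\bar E'$ a.e. This is the energy inequality.
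\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}(i)}
We distinguish two cases.

{\bf The case $\omega_*<2\kappa/3$.} Then $\omega_*=\omega_k$ for some $k\neq0$. Take the solution given by Theorem \ref{thm:ext} with $\rho_0=1+\e\cos2\pi k\cdot x$ and $u_0=0$. By Theorem \ref{thm:large}, $E(t)\le C\e^2e^{-3\omega_*t/4}$. Let $z$ be a root of \eqref{char} with real part $-\omega_*/2$, and put $y:=\hat\rho_k+iz\,\xi\cdot\hat m_k/|\xi|^2$. By \eqref{modes}, $|y'-zy|\le CE$, and $y(0)=\e/2$. Hence $|e^{-zt}y(t)|\ge\e/2-C\e^2\ge\e/4$ for small $\e$. Since $|y|^2\le CE$, we get $E(t)\ge c\e^2e^{-\omega_*t}$.

{\bf The case $\omega_*=2\kappa/3$.} Fix $\beta\in(2\kappa/3,\omega)$. For small $\eta>0$, choose $f\in\mathcal C_c^\infty(-\frac12,\frac12)$ with $0\le f\le1-\eta$ and $f=1-\eta$ on $[-\frac12+\eta,\frac12-\eta]$. The numbers
\[
p:=\int_{-1/2}^{1/2}f\,dz,\qquad p_1:=\int_{-1/2}^{1/2}\Pi(1-f)\,dz
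\]
tend to $1$ as $\eta\to0$. We can therefore fix $\eta$ such that
\begin{equation}\label{beta}
\beta\Big(\frac{p+d\eta}2+p_1\Big)>\kappa(p+d\eta).
\end{equation}
Let $\ell=\ell_0e^{-\beta t}$ with $0<\ell_0<1$. Let $f_\ell$ be the $1$-periodic function equal to $f(\cdot/\ell)$ on $[-\frac12,\frac12]$. For a positive integer $n$, set
\[
\rho:=1+p\ell-f_\ell(nx_1)\ge\eta,\qquad m:=m_1(x_1,t)\,e_1,
\]
where $m_1$ is the primitive in $x_1$ of $-\pa_t\rho$ with mean zero. The functions $\pa_t\rho$ and $\pa_t^2\rho$ are $1/n$-periodic in $x_1$, have mean zero, and are $O(\ell)$ in $L^1$. Hence $|m|+|\pa_tm|\le C\ell/n$. Let $q$ be the primitive of $(\cA m-\pa_tm)\cdot e_1$ with mean zero. Then $|q|+m_1^2/\rho\le C\ell/n$, with $C$ independent of $n$ and $\ell_0$. The matrix
\[
R:=\eta\ell I+\big(f_\ell(nx_1)+q-m_1^2/\rho\big)\,e_1\otimes e_1
\]
satisfies \eqref{sub}, and it is positive definite once $n$ is large. We have $\int\Theta\,dx=(p+d\eta)\ell$ and
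\[
\int\Pi(\rho)\,dx=\ell\int_{-1/2}^{1/2}\Pi(1+p\ell-f)\,dz+(1-\ell)\,\Pi(1+p\ell).
\]
The right side is smooth in $\ell$, and its derivative at $\ell=0$ is $p_1$. Since $\psi*\rho=\kappa+O(\ell)$, we obtain
\[
\bar E'=-\beta\Big(\frac{p+d\eta}2+p_1\Big)\ell+O(\ell^2),\qquad\bar D=\kappa(p+d\eta)\ell+O(\ell^2).
\]
By \eqref{beta}, this is a strict subsolution for small $\ell_0$. Lemma \ref{lem:ci} gives a solution with $E(t)\ge ce^{-\beta t}$. \qed

\subsection{Proof of Theorem \ref{thm:opt}(ii)}
We build two fast streams which move in opposite directions and are out of each other's range. Let $\rho_*(x_1)$ be a smooth, $\frac12$-periodic probability density supported within distance $\frac1{16}$ of $\{0,\frac12\}$. Let $\sigma(x_1)$ be smooth, with $|\sigma|\le1$, $\sigma(x_1+\frac12)=-\sigma(x_1)$, and $\sigma=1$ for $|x_1|\le\frac3{16}$. Let $g$ be the primitive of $\rho_*-1$ with mean zero.

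We take $P_0\geq1$ large, $\Lambda:=16d\kappa P_0$, and $M\ge\max\{2,2\Lambda\}$. Put $\delta:=1/M$ and $T:=M/\Lambda-1$, and define
\begin{gather*}
P(t):=P_0e^{-8\kappa(t-T)_+},\qquad
V(t):=\begin{cases}\sqrt{M-\Lambda t},&t\le T,\\ \sqrt\Lambda\,(T+1-t)_+,&t\ge T,\end{cases}\\
a(t):=\delta+(1-\delta)\sin^2\Big(\frac\pi2\min\{(t-T-1)_+,1\}\Big).
\end{gather*}
Note that $|V'|\le\sqrt\Lambda$, $(a')^2\le\pi^2a$, $|a''|\le C$, and $Va'\equiv0$. Set
\[
\rho:=a+(1-a)\rho_*,\qquad m:=a'g\,e_1+V\sigma\rho\,e_2.
\]
Let $q$ be the primitive in $x_1$ of $\cA m-\pa_tm$ with mean zero. Then \eqref{sub} holds with
\[
R:=PI-\big(\rho-1+m_1^2/\rho-q_1\big)\,e_1\otimes e_1+q_2\,(e_1\otimes e_2+e_2\otimes e_1).
\]
Moreover,
\[
\bar E=\frac{V^2}2\int\sigma^2\rho\,dx+\frac{dP}2+\int\Pi(\rho)\,dx,\qquad\bar D=D_m+\int\tr R\;\psi*\rho\,dx,
\]
where $D_m:=\frac12\iint\psi(x-y)|[m/\rho]|^2d\mu$.

If $\psi(x-y)(\sigma(x_1)-\sigma(y_1))\ne0$, then $x_1$ and $y_1$ both lie outside the support of $\rho_*$. For $t\le T+1$ this gives $|\cA m|\le2\kappa\delta^2V\le2\kappa$ and $D_m\le2\kappa\delta^2V^2\le2\kappa$. On $[T+1,T+2]$, the functions $m$, $\pa_tm$ and $m_1^2/\rho$ are bounded by a constant. Hence
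\[
|R-PI|\le C(1+\sqrt\Lambda),\qquad D_m\le C\qquad\mbox{for }t\le T+2,
\]
where $|\cdot|$ is the operator norm and $C$ is independent of $M$ and $P_0$. Both left sides vanish for $t>T+2$. Since $P\ge P_0e^{-16\kappa}$ on $[0,T+2]$, we can fix $P_0$ so large that $|R-PI|\le P/2$ and $\bar D\le2d\kappa P$ at all times.

On the other hand, $-\bar E'\ge4d\kappa P$. For $t<T$ this follows from $\int\sigma^2\rho\,dx\ge1-\delta\ge\frac12$. For $t>T$ it follows from the decay of $P$, because the other two terms of $\bar E$ are nonincreasing; here we use that $\int\Pi(\rho)\,dx$ is convex in $a$ and minimal at $a=1$.

Thus we have a strict subsolution. For large $M$ it satisfies $M/4\le\bar E(0)\le M$, and $\bar E(t)\ge\bar E(0)/2$ for $t\le M/(2\Lambda)$. Lemma \ref{lem:ci} gives the claim with $c=1/(2\Lambda)$. \qed

\subsection{Proof of Theorem \ref{thm:opt}(iii)}
Let $\psi\geq0$ be smooth, even, nonzero, and supported in the cube $\{\max_j|x_j-\frac12|\le\frac18\}$. Let $\rho_*$ be a smooth probability density supported in $\{\max_j|x_j|\le\frac1{16}\}$. Choose a smooth $f:\T\to[0,1]$ which equals $1$ on $[-\frac1{16},\frac1{16}]$ and vanishes outside $[-\frac18,\frac18]$. The matrix field
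\[
\Sigma:=\sum_{i=1}^d\Big(\prod_{j\ne i}f(x_j)\Big)e_i\otimes e_i
\]
is positive semidefinite and divergence free. It equals $I$ on the support of $\rho_*$. Since $d\ge2$, it vanishes on the support of $\psi*\rho_*$.

Let $\delta=\delta_0e^{-t}$ with $0<\delta_0<1/2$, and put
\begin{gather*}
\rho:=(1-\delta)\rho_*+\delta,\qquad m:=-\delta\,\nabla\Delta^{-1}(\rho_*-1),\\
R:=\big(\|\rho_*\|_\infty+\sqrt\delta\big)\Sigma-\rho I-\frac{m\otimes m}\rho+\cR(\cA m-\pa_tm)+C_1\delta I.
\end{gather*}
Then \eqref{sub} holds. The terms $m\otimes m/\rho$ and $\cR(\cA m-\pa_tm)$ are $O(\delta)$, so $R>0$ for a large constant $C_1$ independent of $\delta_0$. We have $\Theta\le C\tr\Sigma+C\delta$ and $\psi*\rho\le\psi*\rho_*+\kappa\delta$. Therefore $\bar D\le C\delta$, while
\[
\bar E'=-\frac{\sqrt\delta}4\int\tr\Sigma\,dx+O(\delta|\ln\delta|).
\]
For small $\delta_0$ this is a strict subsolution. The solution given by Lemma \ref{lem:ci} satisfies $\lim_{t\to\infty}E(t)\ge\int\Pi(\rho_*)\,dx>0$. \qed

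\end{document}
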